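\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{dfn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{exam}[theorem]{Example}{\bfseries}{\rmfamily}

\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}
\newcommand{\mgu}{\mathrm{mgu}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\RedI}{\mathit{Red}_{\mathrm{I}}}
\newcommand{\RedC}{\mathit{Red}_{\mathrm{C}}}

\begin{document}
\title{On the Maximality of Standard Redundancy in the Superposition Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{On the Maximality of Standard Redundancy}
\institute{}
\maketitle

\begin{abstract}
The standard redundancy criterion of Bachmair and Ganzinger gives a sufficient condition under which a superposition prover may delete a clause. Waldmann has shown that one rule outside this criterion, \textsc{Destructive Equality Resolution} (DER), cannot be added to it without losing refutational completeness. We settle the corresponding question for all rules. For every term ordering and every selection function, we characterize exactly the sets of deletion rules that can be added to the standard criterion. Apart from ties between equal ground instances and one degenerate case that needs non-Horn clauses, nothing can be added. For provers that never skip an inference, the same bound holds under a suitable selection function, whereas without selection we obtain a strictly larger criterion, which is optimal up to factoring. We also show that the failure of DER cannot be repaired by changing the inference rules: for a Knuth-Bendix ordering with positive weights, no sound and effective calculus is complete together with DER and standard redundancy.
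\end{abstract}

\section{Introduction}

A prover for the Superposition Calculus (Bachmair and Ganzinger~\cite{BG94}) may delete a clause if each of its ground instances follows from smaller instances of the clause set. This standard redundancy criterion makes simplification modular. Once a technique has been checked against the criterion, it can be combined with every other technique that has passed the same check, and no new completeness proof is needed.

Several useful techniques fail the check. Subsumption of proper instances can be accommodated by a tiebreaker ordering (Waldmann et al.~\cite{WTRB22}). Encompassment demodulation, ground joinability, and connectedness have been justified by changing the clause ordering (Duarte and Korovin~\cite{DK21,DK22}). For \textsc{Destructive Equality Resolution} (DER), which turns $x \noteq t \lor C$ into $C\{x \mapsto t\}$ if $x$ does not occur in $t$ (Schulz~\cite{Schulz02}), completeness remained unclear (Bentkamp et al.~\cite{BBCW21}) until Waldmann~\cite{Waldmann24} gave an example in which DER and the standard criterion together lose a refutation. These results treat one technique at a time. To our knowledge, no general necessary condition is known, so it has been open how much room there is beyond the standard criterion.

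In this paper we prove a converse of the Bachmair-Ganzinger theorem. We give a necessary and sufficient condition for an arbitrary set of deletion rules to be compatible with the standard criterion (Thm.~\ref{thm:main}). For a single rule that deletes a Horn clause $C$ in the presence of a set $M$, the condition reads:
\begin{quote}
The rule preserves refutational completeness if and only if every ground instance $G$ of $C$ follows from ground instances of $M$ that are not larger than $G$.
\end{quote}
For sets of rules, ties have to be broken in a well-founded way. For non-Horn clauses there is exactly one further possibility, which we call undercutting.

We then examine two ways in which one might hope to escape this bound. The first is to carry out all inferences, including the redundant ones. This gains nothing under a suitable selection function (Thm.~\ref{thm:selection}). Without selection it admits a larger criterion, which compares only maximal literals and which is again optimal, up to factoring (Thm.~\ref{thm:noselection}). The second way is to change the inference rules. For DER this is hopeless: under mild assumptions on the signature and the ordering, every sound and effective calculus becomes incomplete (Thm.~\ref{thm:nocalculus}).

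\section{Preliminaries}

\subsubsection{Basic Notions.}

Our terminology for orderings and rewriting follows (Baader and Nipkow~\cite{BN98}). We fix a finite signature with at least one constant. Equality is the only predicate symbol, and the literals $s \eq t$ and $s \noteq t$ are symmetric. Clauses are finite multisets of literals and are identified up to renaming; $\bot$ is the empty clause. Unless stated otherwise, an \emph{instance} of a clause or clause set is a ground instance.

We also fix a reduction ordering $\succ$ that is total on ground terms. Every ground term is then larger than its proper subterms. The smallest ground term is called $e$. Literals are compared as the multisets $\{s,t\}$ for $s \eq t$ and $\{s,s,t,t\}$ for $s \noteq t$, and clauses are compared as multisets of literals. We write $\succ$ for all three orderings. The largest literal of a ground clause $G$ is $\max(G)$, where $\max(\bot)$ counts as smaller than every literal. For a set $B$ of ground clauses, $B^{\preceq G}$ is the set of its members that are not larger than $G$.

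\subsubsection{The Superposition Calculus.}

A fixed selection function selects zero or more negative literals in each clause. A literal $L$ is \emph{eligible} in $C$ w.r.t.\ a substitution $\sigma$ if it is selected, or if nothing is selected in $C$ and $L\sigma$ is maximal in $C\sigma$ (strictly maximal, if $L$ is positive). The calculus~\cite{BG94} has three rules.

\medskip\noindent
\textsc{Superposition:}
\[\frac{D' \lor t \eq t' \qquad C' \lor L[u]}{(D' \lor C' \lor L[t'])\sigma}\]
Here $L[u]$ is $s[u] \eq s'$ or $s[u] \noteq s'$, the term $u$ is not a variable, $\sigma = \mgu(t,u)$, both displayed literals are eligible w.r.t.\ $\sigma$, $t\sigma \not\preceq t'\sigma$, $s\sigma \not\preceq s'\sigma$, and $(C' \lor L[u])\sigma \not\preceq (D' \lor t \eq t')\sigma$.

\medskip\noindent
\textsc{Equality Resolution:}
\[\frac{C' \lor s \noteq s'}{C'\sigma}\]
Here $\sigma = \mgu(s,s')$ and $s \noteq s'$ is eligible w.r.t.\ $\sigma$.

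\medskip\noindent
\textsc{Equality Factoring:}
\[\frac{C' \lor r \eq r' \lor s \eq s'}{(C' \lor r \eq r' \lor s' \noteq r')\sigma}\]
Here $\sigma = \mgu(s,r)$, nothing is selected, $(s \eq s')\sigma$ is maximal in the instantiated premise, and $s\sigma \not\preceq s'\sigma$.

\medskip
The rightmost premise is the \emph{main premise}. A ground instance of an inference is obtained by using, in place of $\sigma$, a grounding unifier $\theta$ that satisfies the ordering and eligibility conditions, and by applying $\theta$ to the premises as well. If $\theta$ satisfies these conditions, then so does $\sigma$, since $\succ$ is stable under substitutions. Inspection of the rules shows:
\begin{itemize}
\item[(R)] In a ground instance of an inference, the conclusion results from the main premise by replacing one literal with zero or more smaller ones. If nothing is selected, the replaced literal is maximal.
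\end{itemize}

A clause $C$ is \emph{redundant} w.r.t.\ a clause set $N$ if every instance $G$ of $C$ follows from instances of $N$ that are smaller than $G$. It is \emph{weakly redundant} if this holds with ``smaller than or equal to'' (cf.\ Nieuwenhuis and Rubio~\cite{NR01}). An inference is redundant w.r.t.\ $N$ if in each of its ground instances some premise is redundant w.r.t.\ $N$ or the conclusion follows from instances of $N$ that are smaller than the main premise. Redundancy of clauses and inferences in this sense is the \emph{standard criterion}; the definition is the one used in~\cite{Waldmann24}.

\subsubsection{Deletion Rules and Derivations.}

A \emph{deletion rule} is a pair $(C,M)$, where $M$ is a finite clause set, $C \notin M$, and $C \neq \bot$. It permits us to delete $C$ whenever $M$ is present. A simplification technique is a set of such rules, in which $M$ consists of the side premises and the simplified clauses. For example, DER is the set of all rules $(x \noteq t \lor C,\ \{C\{x \mapsto t\}\})$ where $x$ does not occur in $t$.

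Let $\rho$ be a set of deletion rules. A \emph{$\rho$-derivation} is a finite or infinite sequence $N_0,N_1,\dots$ of clause sets in which $N_{i+1}$ results from $N_i$ by
\begin{itemize}
\item adding logical consequences of $N_i$, or
\item deleting clauses that are redundant w.r.t.\ $N_i$, or
\item deleting a clause $C$ such that $(C,M) \in \rho$ and $M \subseteq N_i$.
\end{itemize}
A \emph{$\rho$-run} is a finite sequence in which a step may also delete clauses that are weakly redundant w.r.t.\ the remaining ones. Thus every finite derivation is a run.

For a derivation or run, $N_\cup$ is the union of all $N_i$, and $N_\infty$ is the set of clauses that belong to all $N_i$ from some point on. The derivation or run is \emph{fair} if every inference from $N_\infty$ is redundant w.r.t.\ $N_\cup$. It \emph{fails} if $N_0$ is unsatisfiable and $\bot \notin N_\cup$. We say that $\rho$ \emph{preserves completeness} if no fair $\rho$-derivation fails.

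\subsubsection{Interpretations.}

An interpretation $I$ is a congruence on ground terms. We write $\mu_I(N)$ for the smallest instance of $N$ that is false in $I$. If there is none, then $\mu_I(N) = \infty$, which counts as larger than every clause. We abbreviate $\mu_I(\{C\})$ by $\mu_I(C)$.

If $C$ is false in $I$ and redundant w.r.t.\ $N$, then $\mu_I(N) \prec \mu_I(C)$. Moreover, $C$ is weakly redundant w.r.t.\ $N$ if and only if $\mu_I(N) \preceq \mu_I(C)$ for all $I$. For the ``if'' part, suppose that an instance $G$ of $C$ does not follow from the instances of $N$ up to $G$; then a countermodel $I$ has $\mu_I(C) \preceq G \prec \mu_I(N)$.

A ground term is \emph{$I$-minimal} if it is the smallest term in its class, and \emph{$I$-prime} if all its proper subterms are $I$-minimal. Subterms of $I$-minimal terms are $I$-minimal. A ground rewrite system contained in $\succ$ is left-reduced if no left-hand side is reducible by another rule. Such a system is convergent, and we identify it with the congruence that it generates. Its normal forms are the minimal terms, and the truth value of a literal with largest term $s$ depends only on the rules whose left-hand sides are not larger than $s$. Every interpretation $I$ is generated by such a system, namely by the set $R_I$ of all rules $l \to r$ where $l$ is $I$-prime but not $I$-minimal and $r$ is the minimal term in the class of $l$.

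We will need to change the value of a single term. If $s$ is $I$-prime and $v \preceq s$, then $I[s \mapsto v]$ is the congruence generated by $s \eq v$ and by those equations between terms smaller than $s$ that are true in $I$. It is also generated by a left-reduced system, consisting of the rules of $R_I$ with left-hand sides smaller than $s$ and, if $v \neq s$, the rule $s \to v$. Hence $I[s \mapsto v]$ agrees with $I$ on the terms smaller than $s$, and for $u \prec s$,
\[
I[s \mapsto v] \models s \eq u \quad\text{if and only if}\quad v \prec s \text{ and } I \models v \eq u.
\]
Note that $I[s \mapsto v]$ and the primality of $s$ depend only on the restriction of $I$ to the terms smaller than $s$.

\section{Incompleteness}
\label{sect:incompl}

\subsection{The Idea}

In Waldmann's counterexample~\cite[Sect.~3]{Waldmann24}, DER replaces a clause by a larger one, which then turns out to follow from small instances of the input. We would like to provoke a similar situation for an arbitrary rule $(C,M)$ in which $C$ is not weakly redundant. Choose $I$ such that $G = \mu_I(C) \prec \mu_I(M)$, and describe $I$ by a set of unit clauses that admits no inference. The instances of $M$ below $G$ are true in $I$, so they follow from the description. The instances above $G$ should be redundant as well, because $G$ contradicts the description. Then no inference is needed as long as $C$ is present, except for inferences with $C$, and these disappear when $C$ is deleted.

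This argument has a gap. The unit clauses that refute $G$ may be larger than the instances of $M$ that they are supposed to make redundant.

\begin{exam}
\label{ex:undercut}
Let the constants $a \succ b \succ c \succ d$ be the four smallest ground terms, and let
\[
C \ =\ a \eq c \lor a \eq d, \qquad M \ =\ \{\, a \eq b,\ b \eq c,\ c \noteq d \,\}.
\]
The congruence generated by $b \eq c$ shows that $C$ is not weakly redundant w.r.t.\ $M$. The clause $a \eq b$ is larger than $C$. It does not follow from $C$, $b \eq c$, and $c \noteq d$, however, and the clauses $a \noteq c$ and $a \noteq d$ that would refute $C$ are larger still. Nor can we refute $C$ by a small equation $a \eq v$, since $C$ already lists all the available values.
\end{exam}

We will see that the rule in this example does preserve completeness. The following definition describes the reason in general.

\begin{dfn}
\label{dfn:undercut}
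Let $G$ be a ground clause that is false in $I$. A ground clause $K$ \emph{undercuts} $G$ in $I$ if there are an $I$-prime term $s$ and terms $t,w \prec s$ such that
\begin{itemize}
\item $\max(G)$ is $s \eq t$ and $\max(K)$ is $s \eq w$,
\item $G$ is true in $I[s \mapsto v]$ for every $v \preceq w$, and
\item $K$ is false in $I[s \mapsto v]$ for some $v \preceq w$.
\end{itemize}
\end{dfn}

Undercutting is rare. The literals of $G$ that do not contain $s$ are false in every $I[s \mapsto v]$. So for \emph{every} ground term $v \preceq w$, the clause $G$ must contain a literal $s \eq t'$ with $I \models v \eq t'$. Since $K$ is true in $I[s \mapsto w]$, these terms $v$ lie in at least two classes. In particular, a Horn clause is never undercut.

\begin{dfn}
\label{dfn:admissible}
A rule $(C,M)$ is \emph{harmless} if for every $I$ in which $C$ is false, $\mu_I(M) \preceq \mu_I(C)$ or some instance of $M$ undercuts $\mu_I(C)$ in $I$.

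A set $\rho$ of rules is \emph{admissible} if for every $I$ there is a function $\rk_I$ from clauses to ordinals such that every $(C,M) \in \rho$ with $C$ false in $I$ satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $\mu_I(M) \prec \mu_I(C)$;
\item[(b)] some $D \in M$ has $\mu_I(D) = \mu_I(C)$ and $\rk_I(D) < \rk_I(C)$;
\item[(c)] some instance of $M$ undercuts $\mu_I(C)$ in $I$.
\end{itemize}
\end{dfn}

Condition (a) corresponds to standard redundancy. The ranks in (b) play the role of the tiebreaker orderings of (Waldmann et al.~\cite{WTRB22}), but like the closure orderings of~\cite{Waldmann24} they may depend on the interpretation. All rules of an admissible set are harmless. Conversely, a single harmless rule $(C,M)$ forms an admissible set: give rank $1$ to $C$ and rank $0$ to all other clauses.

The rule of Example~\ref{ex:undercut} is harmless. Let $C$ be false in $I$. If $b \eq c$ or $c \noteq d$ is false in $I$, then (a) holds, and otherwise $a \eq b$ undercuts $C$.

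\subsection{Arbitrary Rules}

The next lemma shows that undercutting is the only obstacle to our plan.

\begin{lemma}
\label{lem:isolation}
Let $G \neq \bot$ be a ground clause that is false in $I$. There is a satisfiable set $B$ of ground unit clauses, none of whose terms exceeds the largest term of $G$, with the following properties.
\begin{enumerate}
\item[(1)] There is no inference from $B$.
\item[(2)] $B \cup \{G\}$ is unsatisfiable.
\item[(3)] If a ground clause $K$ is true in $I$ and $\max(K) \preceq \max(G)$, then $B^{\preceq K} \models K$.
\item[(4)] If a ground clause $K \succ G$ does not undercut $G$ in $I$, then $B^{\preceq K} \cup \{G\} \models K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be the largest term of $G$. We call $G$ \emph{open} if $s$ is $I$-prime, $\max(G)$ is a positive literal $s \eq t$, and $s \eq v$ is false in $I$ for all $v \preceq t$. If $G$ is not open, let $J = I$. If $G$ is open, then it is false in $I[s \mapsto s]$. In this case let $v_0$ be the smallest term such that $G$ is false in $I[s \mapsto v_0]$, and let $J = I[s \mapsto v_0]$. In both cases $G$ is false in $J$, and $J$ agrees with $I$ on the terms smaller than $s$. Define
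\[
\begin{array}{r@{}l}
B = {} & \{\, l \eq r \mid (l \to r) \in R_J,\ l \preceq s \,\} \\[2pt]
 & {} \cup \{\, u \noteq u' \mid u \text{ and } u' \text{ are $J$-minimal},\ u' \prec u \preceq s \,\}.
\end{array}
\]
Then $J \models B$. We first show:
\begin{itemize}
\item[($*$)] If a ground literal $A$ is true in $J$ and has no term larger than $s$, then $B^{\preceq A} \models A$.
\end{itemize}
We may assume that $A$ has two different sides $u \succ u'$. Normalizing them with $R_J$ uses only rules with left-hand sides $l \preceq u$. The corresponding equations are smaller than $A$, unless $A$ is positive and $l = u$. In that case the right-hand side is the minimal term in the class of $u'$, so the equation is still not larger than $A$. If $A$ is positive, the two normal forms coincide. If $A$ is negative, their disequation belongs to $B^{\preceq A}$. This proves ($*$).

(1) A left-hand side of $R_J$ occurs neither in another left-hand side nor in a $J$-minimal term. Superposing an equation of $B$ onto itself is excluded by the ordering condition on the premises. The other two inference rules are clearly not applicable.

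(2) Apply ($*$) to the complements of the literals of $G$.

(3) Let $A$ be a literal of $K$ that is true in $I$. If $G$ is open, then $A$ does not contain $s$, since otherwise it would have the form $s \eq v$ with $v \preceq t$. So $A$ is true in $J$ whether $G$ is open or not, and ($*$) applies.

(4) Let $B' = B^{\preceq K}$. If $K$ has a term larger than $s$, then $B' = B$ and we use (2). Otherwise the largest term of $K$ is $s$. If $K$ is true in $J$, we use ($*$), so assume that $K$ is false in $J$. By ($*$), $B'$ entails every literal that is true in $J$ and has only terms smaller than $s$. This implies:
\begin{itemize}
\item[($**$)] If $B' \models s \eq u$ for some $u \prec s$, then $B' \cup \{G\}$ is unsatisfiable.
\end{itemize}
Indeed, replacing $s$ by $u$ in $G$ gives a clause that is false in $J$ and has only terms smaller than $s$.

Case 1: $s$ is not $I$-prime. Then $B'$ entails that some proper subterm of $s$ equals a smaller term, and ($**$) applies.

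Case 2: $\max(K)$ is a negative literal $s \noteq u$. If $u = s$, then $B' = B$. Otherwise $s \eq u$ is true in $J$ and smaller than $K$, so ($*$) and ($**$) apply.

Case 3: $s$ is $I$-prime and $\max(K)$ is a positive literal $s \eq w$. Then $w \prec s$, and $\max(G)$ has the form $s \eq t$ with $t \preceq w$. If $J \models s \eq v$ for some $v \preceq w$, then ($*$) and ($**$) apply again. Otherwise $G$ is open and $v_0 \succ w$, so $G$ is true in $I[s \mapsto v]$ for all $v \preceq w$. As $K$ does not undercut $G$, it is true in all these interpretations as well. Consider a literal $s \eq t'$ of $G$. Since $t' \preceq w$, the clause $K$ is true in $I[s \mapsto t']$, whereas its literals without $s$ are false there. So $K$ contains a literal $s \eq w'$ with $J \models t' \eq w'$, and therefore $B' \cup \{s \eq t'\} \models K$. Every other literal of $G$ contradicts $B'$. Hence $B' \cup \{G\} \models K$.
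\qed
\end{proof}

\begin{theorem}
\label{thm:incomplete}
(1) If a rule $(C,M)$ is not harmless, then there is a fair and failing derivation that consists of a single application of this rule.
(2) If $\rho$ is not admissible, then some fair $\rho$-derivation fails.
\end{theorem}

\begin{proof}
Let $G$, $I$, and $B$ be as in Lemma~\ref{lem:isolation}. Call a clause $D$ \emph{remote} if $\mu_I(D) \succ G$ and no instance of $D$ undercuts $G$ in $I$. Remote clauses are nonempty. Let $C$ be any clause with $\mu_I(C) = G$. Then $B \cup \{C\}$ is unsatisfiable, so $C \notin B$.

We claim that every inference whose premises are remote or in $B$ is redundant w.r.t.\ $B \cup \{C\}$. Let $K$ be an instance of a remote clause; then $K \neq G$. If $K \prec G$, part (3) of the lemma applies, and if $K \succ G$, part (4) applies. In both cases $K$ belongs to $B$ or is redundant w.r.t.\ $B \cup \{C\}$. By part (1), no ground instance of an inference has all its premises in $B$, as the literal of a unit clause is always eligible. So each ground instance has a redundant premise, which proves the claim.

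(1) Let $I$ witness that $(C,M)$ is not harmless, and let $G = \mu_I(C)$. All clauses of $M$ are remote. By the claim, the step from $B \cup M \cup \{C\}$ to $B \cup M$ is a fair derivation, and it fails.

(2) For an interpretation $I$ and an ordinal $\alpha$, let $W_\alpha$ consist of those clauses $C$ that are false in $I$ and for which every rule $(C,M) \in \rho$ satisfies (a), or satisfies (c), or has some $D \in M \cap \bigcup_{\beta<\alpha} W_\beta$ with $\mu_I(D) = \mu_I(C)$. These sets increase and eventually reach a limit $W$. If $W$ contains all clauses that are false in $I$, then the least $\alpha$ with $C \in W_\alpha$ can serve as $\rk_I(C)$. Since $\rho$ is not admissible, there must be an $I$ and a clause $C_0 \notin W$ that is false in $I$.

Let $G = \mu_I(C_0)$, and let $T$ be the set of clauses $C \notin W$ with $\mu_I(C) = G$. For every $C \in T$ there is a rule $(C,M_C) \in \rho$ that prevents $C$ from entering $W$. In particular, $C_0 \neq \bot$, so $G \neq \bot$. By the choice of the rule, every clause of $M_C$ is remote or belongs to $T$.

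Start with $B \cup \{C_0\}$. As long as the current set contains a member of $T$, choose one, say $C$, that has been in the set for the longest uninterrupted time, add $M_C$, and delete $C$. The addition is allowed because $B \cup \{C\}$ is unsatisfiable. At any time only finitely many members of $T$ are present, so each of them is eventually deleted. Hence every clause of $N_\infty$ is remote or in $B$. By the claim the derivation is fair, and it never contains $\bot$.
\qed
\end{proof}

In these derivations, all inferences from $N_\infty$ are redundant already w.r.t.\ $N_0$. If every ground term has only finitely many smaller ground terms, as for a Knuth-Bendix ordering with positive weights, then $B$ and all $N_i$ are finite. For other orderings, compactness allows us to start from a finite unsatisfiable subset of $N_0$ and to add the rest in one extra step.

\subsection{Arbitrary Calculi}

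One might try to accommodate a rule that is not harmless by giving the calculus further inferences, for instance paramodulation into smaller sides of equations or into non-maximal literals. We show that no such attempt can succeed for DER.

For an arbitrary inference system $\Gamma$ on clauses, let $\Gamma(N)$ be the set of conclusions of inferences from $N$. We call $\Gamma$ \emph{sound} if $N \models \Gamma(N)$ for all $N$, and \emph{effective} if for finite $N$ the set $\Gamma(N)$ is finite and can be computed from $N$. The system need not be related to $\succ$ in any way.

\begin{theorem}
\label{thm:nocalculus}
Assume that the signature contains a binary and two unary function symbols, and that every ground term has only finitely many smaller ground terms. For every sound and effective inference system $\Gamma$ there are a finite unsatisfiable clause set $N$ and a finite DER-derivation from $N$ back to $N$ in which all clauses of $\Gamma(N)$ occur, but $\bot$ does not.
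\end{theorem}

\begin{proof}
Let $f$ be binary, let $t_0 = e$, and let $t_{i+1} = f(t_i,t_i)$. The equation $t_1 \eq e$ entails $t_i \eq e$ for all $i$. Call a ground literal or clause \emph{small} if it has no term larger than $t_3$. There are only finitely many small literals.

\emph{Step 1: Fixing the small literals.}
It is undecidable whether a finite clause set containing $t_1 \eq e$ is satisfiable. To see this, take a finitely presented semigroup with two generators and an undecidable word problem (Post~\cite{Post47}, Hall~\cite{Hall49}), and read words as compositions of the two unary symbols. The relations $u_j(x) \eq v_j(x)$, together with $u(e) \noteq v(e)$ and $t_1 \eq e$, are unsatisfiable if the words $u$ and $v$ are equal in the semigroup. Otherwise we get a model by adjoining an identity, interpreting $e$ as this identity, the two unary symbols as left multiplications, and $f$ as a projection.

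For an interpretation $J \models t_1 \eq e$, let $B_J$ be the set of small unit clauses that are true in $J$. There are only finitely many such sets, and $N \cup \{t_1 \eq e\}$ is satisfiable if and only if one of the sets $N \cup B_J$ is. So we can fix a $J$ for which satisfiability of finite supersets of $B_J$ is undecidable.

\emph{Step 2: Choosing $N$.}
Consider the following algorithm, whose input is a finite set $N \supseteq B_J$. As long as $\Gamma(N) \setminus N$ contains a clause that has an instance in $B_J$, add this clause to $N$. This loop preserves the models of $N$, and it stops because only finitely many clauses have an instance in $B_J$. Then test whether $N \cup \Gamma(N)$ has a small instance that is false in $J$. The test is effective, since it needs only the finite list of small literals and their truth values.

If the test succeeds, then $N$ is unsatisfiable, because $\Gamma$ is sound and $B_J \subseteq N$. By Step~1, there must be an unsatisfiable input for which the test does not succeed. Let $N$ be the set computed from this input. Then $\bot \notin N \cup \Gamma(N)$. Every small instance of a clause in $\Gamma(N) \setminus N$ is true in $J$ but does not belong to $B_J$. So it properly contains a unit clause of $B_J$ and is redundant w.r.t.\ $N$.

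\emph{Step 3: The derivation.}
For $i \geq 3$ define
\[
Z_i \ =\ t_i \noteq e, \qquad
Y_i \ =\ x \noteq t_{i-1} \ \lor\ f(f(x,x),f(x,x)) \noteq e.
\]
As $N$ is unsatisfiable, any clause may be added to it. We add $\Gamma(N)$ and $Z_3$. Note that $Z_3 \notin \Gamma(N)$, since it is small and false in $J$. The clauses $Z_3$ and $t_1 \eq e$ are contradictory and smaller than every ground clause that is not small. Hence all of $\Gamma(N) \setminus N$ is now redundant, and deleting it leaves $N \cup \{Z_3\}$.

From $N \cup \{Z_i\}$ we proceed as follows. We add $Y_i$. Its instance $e \noteq t_{i-1} \lor t_2 \noteq e$ is smaller than $Z_i$ and contradicts $t_1 \eq e$, so we can delete $Z_i$. Then we apply DER to $Y_i$, which replaces it by $Z_{i+1}$. (If one of these clauses belongs to $N$, we are back at $N$ and stop.) The terms $t_i$ eventually exceed every ground term. So for some $i$, the clause $Z_i$ is larger than all members of a finite unsatisfiable set of instances of $N$. It is then redundant, and deleting it leaves $N$.
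\qed
\end{proof}

Both theorems can be phrased without derivations. A \emph{redundancy criterion} in the sense of~\cite{WTRB22} is a pair of monotone functions $\RedI$ and $\RedC$ that assign sets of inferences and of clauses to each clause set $N$. It is required that $\RedI(N)$ contains all inferences with conclusion in $N$, and that removing clauses of $\RedC(N)$ from $N$ preserves unsatisfiability and shrinks neither $\RedI$ nor $\RedC$. A calculus is \emph{statically complete} for the criterion if $\bot \in N$ whenever $N$ is unsatisfiable and all inferences from $N$ lie in $\RedI(N)$.

\begin{corollary}
\label{cor:criteria}
(1) If the Superposition Calculus is statically complete for a criterion that contains the standard one, then every rule $(C,M)$ with $C \in \RedC(M)$ is harmless.
(2) Under the assumptions of Thm.~\ref{thm:nocalculus}, no sound and effective calculus is statically complete for a criterion whose component $\RedC$ covers both standard clause redundancy and DER.
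\end{corollary}

\begin{proof}
Otherwise take the finite derivation from Thm.~\ref{thm:incomplete}(1) or Thm.~\ref{thm:nocalculus}. It deletes only clauses in $\RedC$ of the current set, so its last set is unsatisfiable. Every inference from the last set lies in $\RedI(N_i)$ for some $i$ and stays in $\RedI$ until the end. But the last set does not contain $\bot$.
\qed
\end{proof}

\section{Completeness, Part I: Fair Derivations}

\subsection{The Idea}

The usual completeness argument (Bachmair and Ganzinger~\cite{BG94,BG01}) rests on the fact that a smallest false instance is never lost. Undercutting violates this invariant. In Example~\ref{ex:undercut}, the clause $C$ would normally produce the rewrite rule $a \to c$. Once $C$ has been deleted, we need a substitute that is not redundant. The clause $a \eq b$ qualifies because it is the smallest false clause in a \emph{different} interpretation, in which $a$ has the value $d$.

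We therefore construct the model by induction over terms, as in~\cite{Waldmann24}. To find a rule for a term $s$, we try out all values for $s$ and choose among the resulting counterexamples. Whenever one of them is undercut, we can move to a strictly smaller value, so this search ends.

\subsection{Constructing a Model}

The following lemma will be used again in Sect.~\ref{sect:exhaustive}. In both applications, $U$ is $N_\cup$ and $P$ is $N_\infty$.

\begin{lemma}
\label{lem:model}
Let $P \subseteq U$ be clause sets with $\bot \notin U$, and let $\II$ be a set of interpretations in each of which $P$ is false. Call the clauses $\mu_I(P)$ with $I \in \II$ \emph{critical}. Assume the following.
\begin{itemize}
\item[(A1)] If $I \in \II$, then $\max(\mu_I(P)) = \max(\mu_I(U))$.
\item[(A2)] If $I \notin \II$ and $U$ is false in $I$, then some instance of $U$ undercuts in $I$ a clause $H$ with $\max(H) = \max(\mu_I(U))$.
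\item[(A3)] If $I \in \II$, and a ground instance of an inference from $P$ has only critical premises and the main premise $\mu_I(P)$, then its conclusion is true in $I$.
\end{itemize}
Then $U$ is satisfiable.
\end{lemma}

\begin{proof}
By induction over ground terms $s$ we define sets $E_s$ of at most one rule, and we write $R_s = \bigcup_{l \prec s} E_l$ and $R^s = R_s \cup E_s$. Since $R_s$ has no rule with left-hand side $s$, the term $s$ is $R_s$-prime if and only if it is $R_s$-irreducible. A ground clause $D$ is a \emph{candidate} for $s$ if $s$ is $R_s$-irreducible, $\max(D)$ has the form $s \eq t$ with $t \prec s$, and $D = \mu_I(P)$ for some $I \in \II$ of the form $R_s[s \mapsto v]$ with $v \preceq s$. If there is no candidate, let $E_s = \emptyset$. Otherwise let $D_s = D_s' \lor s \eq t$ be the smallest candidate, where $s \eq t$ is its largest literal, and let $E_s = \{s \to t\}$.

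The system $R_* = \bigcup_s E_s$ is left-reduced and contained in $\succ$. We prove the following two statements by induction over $s$. The second one implies $R_* \models U$.
\begin{itemize}
\item[(i)] If $E_s = \{s \to t\}$, then $D_s'$ is false in $R^s$, the literal $s \eq t$ is strictly maximal in $D_s$, and nothing is selected in any clause of $P$ that has the instance $D_s$.
\item[(ii)] Every instance of $U$ without terms larger than $s$ is true in $R^s$.
\end{itemize}
Assume that (i) and (ii) hold for all terms smaller than $s$.

\smallskip
\emph{Claim 1. Let $R \in \II$ be $R_s$ or of the form $R_s[s \mapsto v]$. Suppose that $\mu_R(P) = C\theta$, where $C \in P$, has the largest term $s$, and let $L$ be eligible in $C$ w.r.t.\ $\theta$. Then the two sides of $L\theta$ differ, and the larger one is $R_s$-irreducible.}

If the sides are identical, then $L$ is negative, and \textsc{Equality Resolution} gives a conclusion that is false in $R$, contradicting (A3). Suppose that the larger side is reducible by $(l \to r) \in R_s$. For every variable $x$ of $C$, the term $x\theta$ is $R$-irreducible, since reducing it would give a smaller false instance of $C$. So $l$ occurs at a non-variable position of $L$. We have $D_l \prec C\theta$, and (i) holds for $l$. Hence some \textsc{Superposition} inference from $P$ has a ground instance with the premises $D_l$ and $C\theta$ that replaces this occurrence of $l$ by $r$. Both premises are critical. In $R$, the equation $l \eq r$ is true and the clauses $D_l'$ and $C\theta$ are false. So the conclusion is false, which contradicts (A3).

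\smallskip
\emph{Proof of (i).} Let $D_s = \mu_R(P)$ with $R = R_s[s \mapsto v] \in \II$, and let $D_s = C\theta$ with $C \in P$. Suppose that $L$ is selected in $C$. Then $L\theta$ is a negative literal that has only terms smaller than $s$ and is false in $R_s$. So its sides are identical or the larger one is $R_s$-reducible, contradicting Claim~1. Thus nothing is selected.

Suppose that $D_s'$ is true in $R^s$. It is false in $R$, and the two interpretations agree below $s$. So $D_s'$ contains a literal $s \eq t'$ with $t' \preceq t$ and $R_s \models t \eq t'$. \textsc{Equality Factoring} then gives the conclusion $D_s' \lor t \noteq t'$, which is false in $R$, contradicting (A3). Hence $D_s'$ is false in $R^s$. In particular, it contains no further copy of $s \eq t$.

\smallskip
\emph{Claim 2. Let $s$ be $R_s$-irreducible. Suppose that an instance $K$ of $U$ has the largest literal $s \eq w$, where $w \prec s$, and is false in $R_s[s \mapsto v]$ for some $v \preceq w$. Then $E_s = \{s \to t\}$ for some $t \preceq w$.}

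We use induction over $w$. Let $R = R_s[s \mapsto v]$. We have $\mu_R(U) \preceq K$, and by (ii) for the terms below $s$, the clause $\mu_R(U)$ contains $s$. So its largest literal is $s \eq t'$ for some $t' \preceq w$. If $R \in \II$, then by (A1), $\mu_R(P)$ is a candidate with this largest literal, and the claim follows. Otherwise (A2) gives an instance $K'$ of $U$, with largest literal $s \eq w'$, that undercuts some clause $H$ in $R$. Note that $R[s \mapsto v'] = R_s[s \mapsto v']$ for all $v' \preceq s$. The clause $H$ is true in this interpretation for all $v' \preceq w'$, but false for $v' = v$. Therefore $w' \prec v \preceq w$. As $K'$ is false in $R_s[s \mapsto v']$ for some $v' \preceq w'$, the induction hypothesis applies to $K'$.

\smallskip
\emph{Proof of (ii).} Suppose that (ii) does not hold, and let $R = R^s$. By (ii) for the terms below $s$, the largest term of $\mu_R(U)$ is $s$.

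Assume first that $R \notin \II$. By (A2), an instance $K$ of $U$ with largest literal $s \eq w$ undercuts some clause $H$ in $R$. Then $s$ is $R_s$-irreducible and Claim~2 applies to $K$. So $R = R[s \mapsto t]$ for some $t \preceq w$. By Def.~\ref{dfn:undercut}, $H$ is both true and false in $R$, which is impossible.

Hence $R \in \II$. Let $\mu_R(P) = C\theta$ with $C \in P$; by (A1) its largest term is $s$. If no literal of $C$ is eligible w.r.t.\ $\theta$, then nothing is selected, and $\max(C\theta)$ is a positive literal $s \eq t'$ that occurs at least twice. \textsc{Equality Factoring} replaces one copy by $t' \noteq t'$. The conclusion is false in $R$, contradicting (A3). So let $L$ be eligible. By Claim~1, $L\theta$ has a larger side $u$, and $u$ is $R_s$-irreducible.

Case 1: $L$ is negative. As $L\theta$ is false in $R$, the term $u$ is $R$-reducible. So $u = s$ and $E_s \neq \emptyset$. Moreover $\max(D_s) \prec L\theta$, and thus $D_s \prec C\theta$.

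Case 2: $L$ is positive. Then $L\theta = \max(C\theta)$ and $u = s$. Since $R$ has the form $R_s[s \mapsto v]$, the clause $C\theta$ is a candidate for $s$. So $E_s \neq \emptyset$ and $D_s \preceq C\theta$. As $D_s$ is true in $R$, we get $D_s \prec C\theta$.

In both cases $u$ is reducible by the rule in $E_s$, and $D_s \prec C\theta$. We have already proved (i) for $s$. So the \textsc{Superposition} argument of Claim~1 applies with $l = s$ and contradicts (A3).
\qed
\end{proof}

We can now prove the main result. It holds for every reduction ordering that is total on ground terms and for every selection function.

\begin{theorem}
\label{thm:main}
Let $\rho$ be a set of deletion rules.
\begin{enumerate}
\item[(1)] $\rho$ preserves completeness if and only if it is admissible.
\item[(2)] No fair $\rho$-run fails if and only if every rule of $\rho$ is harmless.
\end{enumerate}
\end{theorem}

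\begin{proof}
The ``only if'' parts follow from Thm.~\ref{thm:incomplete}. For the ``if'' parts, take a fair derivation or run with $\bot \notin N_\cup$. We apply Lemma~\ref{lem:model} to $U = N_\cup$, $P = N_\infty$, and
\[
\II = \{\, I \mid \mu_I(P) = \mu_I(U) \neq \infty \,\}.
\]
This will show that $N_0$ is satisfiable. Condition (A1) is trivial.

For (A3), note that a clause $\mu_I(U)$ is false in $I$ while all smaller instances of $U$ are true in $I$. So no critical clause is redundant w.r.t.\ $U$. By fairness, the conclusion in (A3) follows from instances of $U$ that are smaller than $\mu_I(U)$, and is therefore true in $I$.

For (A2), let $G = \mu_I(U) \neq \infty$, and assume that no instance of $U$ undercuts $G$ in $I$. We have to show that $\mu_I(P) = G$.

(1) Among the clauses $C \in U$ with $\mu_I(C) = G$, choose one for which $\rk_I(C)$ is minimal. It is not redundant w.r.t.\ any $N_i$. A rule $(C,M)$ with $M \subseteq U$ can satisfy none of (a), (b), and (c). So $C$ is never deleted, and $C \in P$.

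(2) We have $\mu_I(N_i) = G$ for some $i$. Adding clauses and deleting redundant or weakly redundant ones preserves this equation. So does deleting a clause $C$ by a rule $(C,M)$, since $\mu_I(C) = G$ implies $\mu_I(M) \preceq G$. Hence the equation holds for the last set, which is $P$.
\qed
\end{proof}

By part (2), the harmless rules form the greatest set of rules with which a terminating fair saturation can be trusted. For a single rule, harmlessness and admissibility coincide. As Horn clauses are never undercut, we obtain the statement from the introduction.

\begin{corollary}
\label{cor:horn}
A rule $(C,M)$ in which $C$ is a Horn clause preserves completeness if and only if $C$ is weakly redundant w.r.t.\ $M$.
\end{corollary}

\subsection{Deletion and Simplification}
\label{ssect:rules}

To show that a technique is incompatible with the standard criterion, it is no longer necessary to find a clause set on which a saturation goes wrong. One step of the technique and one interpretation suffice.

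\subsubsection{DER.}
Let $f$ be unary and let $t \succ e$ be ground. DER replaces $C = x \noteq t \lor f(x) \noteq e$ by $f(t) \noteq e$. If $I$ identifies all terms, then $\mu_I(C)$ is $e \noteq t \lor f(e) \noteq e$. Both of its literals are smaller than $f(t) \noteq e$, so the step is not harmless. A symbol of higher arity can be used instead by filling the other arguments with $e$. Thus Waldmann's incompleteness result holds for every ordering, every selection function, and every signature with a non-constant function symbol.

\subsubsection{Encompassment Demodulation.}
Let $f(x) \succ g(x)$. Encompassment demodulation~\cite{DK21} may use $f(x) \eq g(x)$ to replace $f(e) \eq e$ by $g(e) \eq e$. In the congruence generated by $g(e) \eq e$, the deleted clause is false, the new clause is true, and all instances of $f(x) \eq g(x)$ are larger than the deleted clause. So this step is not harmless either. Duarte and Korovin prove completeness for their own criterion, which justifies the step. By Cor.~\ref{cor:criteria}, there is no complete criterion for the Superposition Calculus that contains both theirs and the standard one.

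\subsubsection{Subsumption.}
If $C = D\sigma \lor C'$ for some substitution $\sigma$, and $C$ is not a renaming of $D$, then $\mu_I(D) \preceq \mu_I(C)$. If $C$ is false in $I$, equality is possible only for empty $C'$. So the set of all these rules $(C,\{D\})$ is admissible, with the number of generalizations of a clause as its rank. This recovers the treatment of subsumption in~\cite{WTRB22}.

\section{Completeness, Part II: Exhaustive Runs}
\label{sect:exhaustive}

The derivations in Thm.~\ref{thm:incomplete} skip inferences because of a clause that is deleted later. Fairness allows this, but a prover does not have to do it. We call a run \emph{exhaustive} if the conclusion of every inference from its last set belongs to $N_\cup$. By (R), exhaustive runs are fair. Which rules are compatible with them depends on the selection function.

\begin{theorem}
\label{thm:selection}
Assume that in every clause containing $e \noteq e$, one copy of this literal and nothing else is selected. Then no exhaustive $\rho$-run fails if and only if every rule of $\rho$ is harmless.
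\end{theorem}

\begin{proof}
The ``if'' part follows from Thm.~\ref{thm:main}(2). Conversely, let $I$ witness that $(C,M) \in \rho$ is not harmless. Take $B$ from Lemma~\ref{lem:isolation} for $G = \mu_I(C)$, and let $N = B \cup \{C \lor e \noteq e\}$. This set is unsatisfiable and does not contain $C$. The only inference from $N$ is an \textsc{Equality Resolution} with conclusion $C$. Hence
\[
N,\quad N \cup \{C\},\quad N \cup \{C\} \cup M,\quad N \cup M,\quad N
\]
is an exhaustive run that fails, provided that the clauses of $M$ are weakly redundant w.r.t.\ $N$.

Let $K$ be an instance of $M$; then $K \neq G$. If $K \prec G$, Lemma~\ref{lem:isolation}(3) applies. If $K$ contains $e \eq e$, it is a tautology. Otherwise $K \succ G$, and neither clause contains $e \eq e$. Since $e \eq e$ and $e \noteq e$ are the two smallest literals, this implies $K \succeq G \lor e \noteq e$. The latter clause is an instance of $N$ that entails $G$, so Lemma~\ref{lem:isolation}(4) applies.
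\qed
\end{proof}

Without selection, every inference removes a copy of the largest literal of its main premise. The smaller literals are then not needed to measure progress, and we can relax the criterion accordingly. Bounds that involve only maximal atoms have been used for ordered resolution in the study of locality (Basin and Ganzinger~\cite{BasinG01}, Chevalier and Kourjieh~\cite{CK12}).

\begin{dfn}
A rule $(C,M)$ is \emph{max-harmless} if for every $I$ in which $C$ is false, $M$ has an instance $K$ that is false in $I$ and satisfies $\max(K) \preceq \max(\mu_I(C))$, or an instance that undercuts $\mu_I(C)$ in $I$. A clause set $M$ is \emph{factored} if removing repeated literals from an instance of $M$ always gives an instance of $M$.
\end{dfn}

Every finite set becomes factored if we add finitely many consequences, namely the clauses obtained by unifying groups of literals of one clause in a most general way and removing the repetitions.

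\begin{theorem}
\label{thm:noselection}
(1) For every selection function, if no exhaustive $\rho$-run fails, then every rule of $\rho$ is max-harmless.
(2) If no literals are selected and $M$ is factored for every $(C,M) \in \rho$, then the converse holds as well.
\end{theorem}

\begin{proof}
(1) Let $I$ witness that $(C,M) \in \rho$ is not max-harmless; then $\bot \notin M$. Take $B$ from Lemma~\ref{lem:isolation} for $G = \mu_I(C)$, and let $N = B \cup \{G \lor G\}$. This set is unsatisfiable and does not contain $C$. Every inference from $N$ has $G \lor G$ as a premise and retains all but one of its literals. So every conclusion contains $G$ as a submultiset and is weakly redundant w.r.t.\ $\{C\}$.

Starting from $N$, we add $C$ and all these conclusions, and we delete the conclusions that are not in $N \cup \{C\}$. Then we add $M$, delete $C$, and delete $M \setminus N$. To justify the last step, let $K$ be an instance of $M$. If $\max(K) \preceq \max(G)$, then $K$ is true in $I$ and Lemma~\ref{lem:isolation}(3) applies. Otherwise $K \succ G \lor G$ and Lemma~\ref{lem:isolation}(4) applies. The run ends in $N$, so it is exhaustive and fails.

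(2) For a nonempty ground clause $G$, let $\tp(G)$ be the clause that consists of all copies of $\max(G)$ in $G$. Then $\tp(G) \preceq G$, and $G \preceq G'$ implies $\tp(G) \preceq \tp(G')$. Take an exhaustive run with $\bot \notin N_\cup$. We apply Lemma~\ref{lem:model} to $U = N_\cup$, $P = N_\infty$, and
\[
\II = \{\, I \mid \mu_I(P) \neq \infty,\ \tp(\mu_I(P)) = \tp(\mu_I(U)) \,\}.
\]
Condition (A1) is clear. The conclusion in (A3) is an instance of $U$, and by (R) it is smaller than $\tp(\mu_I(P))$. Hence it is smaller than $\mu_I(U)$ and true in $I$.

For (A2), let $G = \mu_I(U) \neq \infty$, and assume that no instance of $U$ undercuts in $I$ a clause with the largest literal $\max(G)$. For some $i$, the set $N_i$ is false in $I$ and $\tp(\mu_I(N_i)) = \tp(G)$. It suffices to show that each step preserves this property. If $\mu_I(N_{i+1}) \preceq \mu_I(N_i)$, this follows from $G \preceq \mu_I(N_{i+1})$ and the monotonicity of $\tp$. Otherwise the step applies a rule $(C,M)$ with $\mu_I(C) = \mu_I(N_i)$. Since the rule is max-harmless, $K = \mu_I(M)$ is a clause with $\max(K) \preceq \max(G)$. Since $M$ is factored, $K$ has no repeated literal, so $\tp(K) \preceq \tp(G)$. The property now follows from $G \preceq \mu_I(N_{i+1}) \preceq K$.
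\qed
\end{proof}

\begin{exam}
Let $a \succ b \succ c \succ d$ be constants. Consider the rule that uses $b \eq c$ from right to left to replace $a \eq d \lor c \eq d$ by the larger clause $a \eq d \lor b \eq d$. It is max-harmless, and its set $M$ is factored. The congruence generated by $b \eq c$ shows that it is not harmless. So this rule is safe in exhaustive runs without selection. It becomes unsafe if redundant inferences are skipped, or if literals are selected as in Thm.~\ref{thm:selection}.
\end{exam}

The DER step and the encompassment demodulation step of Sect.~\ref{ssect:rules} are not even max-harmless. Each of them therefore makes some exhaustive run fail, whatever the selection function.

\section{Discussion}

We have determined which deletion rules can be added to the standard redundancy criterion. The sufficient condition of Bachmair and Ganzinger turns out to be necessary, except for well-founded tiebreaking and undercutting. Carrying out all inferences enlarges the possibilities in the absence of selection, but never beyond a comparison of maximal literals. For DER, even a free choice of the inference system does not help.

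Consequently, a criterion for the Superposition Calculus that justifies a rule that is not harmless has to give up some standard deletions or require some inferences that are redundant in the standard sense. The criteria of Duarte and Korovin~\cite{DK21} and of Waldmann~\cite{Waldmann24} are thus necessarily alternatives to the standard one. When such a rule is added to a prover, it is not enough to know that the prover's other simplifications are justified by standard redundancy; they have to be checked again.

Our negative results have two limitations. First, they use the full strength of the standard criterion, including deletions that an implementation would hardly discover. They do not address provers that are confined to a fixed list of techniques, and in particular not the question in~\cite{Waldmann24} about DER combined only with techniques such as demodulation and subsumption. Second, we have considered the deletion of whole clauses. Calculi that attach constraints to clauses, as in (Hajdu et al.~\cite{HKV25}), and additional criteria for skipping inferences are outside our setting. It would be interesting to know whether the latter admit a similar characterization.

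\end{document}
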